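\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ee}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Nonuniform Dependence and Characteristic Speeds]{Nonuniform dependence on initial data for gas dynamics and symmetrizable hyperbolic systems: A necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

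\begin{abstract}
We prove that the fixed-time solution map of the compressible Euler equations on $\rr^d$ is nowhere locally uniformly continuous in $H^s$, for every $d\ge1$ and every real $s$. For $s>d/2+1$ we find its exact H\"older exponent in the weaker norms $H^\s$, $s-1\le\s\le s$. We then treat an arbitrary quasilinear symmetrizable hyperbolic system. Its data-to-solution map is uniformly continuous near a given datum if and only if the characteristic speeds do not depend on the state near the range of the solution, and in that case the map is $C^\infty$. No assumption is made on the multiplicities of the speeds.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way classical solutions of the compressible Euler equations on $\rr^d$, $d\ge 1$, depend on their initial data. For an ideal gas the equations are
\begin{equation}\label{gas}
\begin{cases}
\rho_t+\dv\big((\rho_0+\rho)u\big)=0,\\
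u_t+u\cdot\nabla u+\nabla h+\dfrac{h_0+h}{\rho_0+\rho}\,\nabla\rho=0,\\
h_t+u\cdot\nabla h+(\gamma-1)(h_0+h)\dv u=0,
\end{cases}
\end{equation}
with constants $\gamma>1$ and $\rho_0,h_0>0$. Here $\rho_0+\rho$ is the density, $u$ is the velocity and $p=(\rho_0+\rho)(h_0+h)$ is the pressure. This is an instance of the system
\begin{equation}\label{sys}
U_t+\sum_{j=1}^dA_j(U)\p_jU=F(U).
\end{equation}
Our standing assumptions on \eqref{sys} are the following. The state $U$ lies in an open set $G\subset\rr^N$ containing $0$; the functions $A_j$ and $F$ are smooth on $G$, and $F(0)=0$; and there is a smooth symmetric positive definite matrix $S(z)$, $z\in G$, such that every $S(z)A_j(z)$ is symmetric. For \eqref{gas} we have $U=(\rho,u,h)$, $G=\{\rho>-\rho_0,\ h>-h_0\}$, $F=0$ and
\[
S=\operatorname{diag}\Big(\frac{h_0+h}{\rho_0+\rho},\ (\rho_0+\rho)I_d,\ \frac{\rho_0+\rho}{(\gamma-1)(h_0+h)}\Big).
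\]

Fix any $T>0$ and write $\|\cdot\|_s$ for the norm of $H^s=H^s(\rr^d)$. For $s>d/2+1$, an \emph{$H^s$ solution} is a $G$-valued solution in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. Let $\cD^s$ be the set of initial values of $H^s$ solutions. By the classical theory \cite{Kato,Majda,BS}, $\cD^s$ is open in $H^s$ and the maps
\[
\Phi:\cD^s\to C([0,T];H^s),\quad U(0)\mapsto U,
\qquad\qquad
\Phi_T:\cD^s\to H^s,\quad U(0)\mapsto U(T)
\]
are continuous. The set $\cD^\infty=\cD^s\cap C_c^\infty$ does not depend on $s$, and on it the continuity of $\Phi_T$ can be examined in every Sobolev norm.

Holmes, Keyfitz and T\i\u{g}lay \cite{HKT} proved that for \eqref{gas}, with $d=2$ and $s>2$, the data-to-solution map fails to be uniformly continuous on bounded sets. Keyfitz and T\i\u{g}lay \cite{KT} did the same for periodic data. Both papers perturb the constant state, by the high-low frequency method of Koch and Tzvetkov \cite{KoTz} and Himonas and Misio\l ek \cite{HM}. More is known for the incompressible Euler equations. Inci \cite{Inci} showed that their fixed-time solution map is nowhere locally uniformly continuous and nowhere differentiable when $s>d/2+1$, and Bourgain and Li \cite{BL} obtained nowhere uniform continuity for all $s\ge0$.

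We shall also measure the failure of uniform continuity. Let $\cB_s(U_0,r)$ be the open ball of $H^s$ with center $U_0$ and radius $r$. When it lies in $\cD^s$, put
\[
\omega_\s(\delta)=\sup\big\{\|\Phi_T(V)-\Phi_T(V')\|_\s:\ V,V'\in\cB_s(U_0,r),\ \|V-V'\|_\s\le\delta\big\}.
\]
We say that $\Phi_T$ \emph{loses exactly one derivative at $U_0$} if, for every sufficiently small $r$ and every $\s\in[s-1,s]$, there are $c,C>0$ such that
\begin{equation}\label{modulus}
c\,\delta^{s-\s}\le\omega_\s(\delta)\le C\,\delta^{s-\s}\qquad\text{for all small }\delta>0.
\end{equation}
We use the same phrase for $\Phi$, with solutions compared in $C([0,T];H^\s)$. For $\s=s$, \eqref{modulus} says that the map is uniformly continuous on no neighborhood of $U_0$. For $\s<s$ it says that the best H\"older exponent in $H^\s$ is $s-\s$.

Our first result extends the theorem of \cite{HKT} to every dimension, every Sobolev index, every ball and every single time.

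\begin{theorem}\label{thm-gas}
Consider the system \eqref{gas}, with $d\ge1$ and $T>0$.
\begin{enumerate}
\item[(a)] Let $s\in\rr$, $U_0\in\cD^\infty$ and $r>0$. Then $\Phi_T$ is not uniformly continuous in the $H^s$ norm on $\cD^\infty\cap\cB_s(U_0,r)$. If $s<0$, it is not even continuous on this set.
\item[(b)] Let $s>d/2+1$. At every point of $\cD^s$, the map $\Phi_T:\cD^s\to H^s$ loses exactly one derivative and fails to be Fr\'echet differentiable.
\end{enumerate}
\end{theorem}

It is natural to ask which systems behave in this way. Our main result answers this question. Put
\[
A(z,\xi)=\sum_j\xi_jA_j(z),\qquad P_z(\tau,\xi)=\det\big(\tau I-A(z,\xi)\big).
\]
The roots $\tau$ of $P_z$ are the characteristic speeds. We say that \emph{the speeds are constant} on a set $O\subset G$ if the polynomial $P_z$ is the same for all $z\in O$. The \emph{range} of a solution $U$ is the compact connected set $K(U)=U([0,T]\times\rr^d)\cup\{0\}$.

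\begin{theorem}\label{thm-main}
Consider the system \eqref{sys}. Let $s>d/2+1$, $U_0\in\cD^s$ and $U=\Phi(U_0)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Phi$ is uniformly continuous on some neighborhood of $U_0$.
\item[(ii)] $\Phi$ is of class $C^\infty$ on some neighborhood of $U_0$.
\item[(iii)] The speeds are constant on some neighborhood of $K(U)$.
\end{enumerate}
If these conditions fail, then $\Phi$ loses exactly one derivative at $U_0$.
\end{theorem}

Thus genuine nonlinearity, linear degeneracy and multiplicity play no role. Condition (iii) does not force the $A_j$ to be constant. For example, the matrices
\[
A_1=\begin{pmatrix}\cos z_1&\sin z_1\\ \sin z_1&-\cos z_1\end{pmatrix},\qquad
A_2=\begin{pmatrix}-\sin z_1&\cos z_1\\ \cos z_1&\sin z_1\end{pmatrix}
\]
have speeds $\pm|\xi|$, so they define a quasilinear system with a smooth data-to-solution map.

Without a source term we also have a result at a single time.

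\begin{theorem}\label{thm-fixed}
Let $s>d/2+1$ and $F=0$, and suppose that the speeds are constant on no neighborhood of $0$. Then $\Phi_T$ loses exactly one derivative at every point of $\cD^s$.
\end{theorem}

This applies to gas dynamics with any smooth equation of state having positive sound speed, isentropic or not, and to ideal compressible magnetohydrodynamics in its symmetrizable form. Indeed, in these systems adding a vector $w$ to the velocity shifts every speed by $w\cdot\xi$. By analytic continuation, Theorems \ref{thm-main} and \ref{thm-fixed} give a global alternative.

\begin{corollary}
Let $s>d/2+1$ and $F=0$, let $G$ be connected, and let the $A_j$ be real analytic. If the speeds are constant on $G$, then $\Phi$ and $\Phi_T$ are $C^\infty$ on $\cD^s$. Otherwise $\Phi_T$ is uniformly continuous on no nonempty open subset of $\cD^s$.
\end{corollary}

Remark \ref{rem} shows that the hypothesis $F=0$ cannot be dropped from Theorem \ref{thm-fixed}, and that $\Phi$ cannot be replaced by $\Phi_T$ in Theorem \ref{thm-main}. We do not decide whether this replacement is always possible when $F=0$ and the $A_j$ are merely smooth.

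We prove Theorem \ref{thm-gas} with exact solutions, in which an entropy wave rides on a region of constant velocity far from a given solution. The local Galilean boost is an idea of Bourgain and Li \cite{BL}, and boosted periodic shear flows appear in \cite{HM,KT}. A general system has no Galilean symmetry, and its eigenvalues may cross. There we apply Lax's geometric optics construction \cite{Lax,Rauch} to the adjoint of the linearized system, along one piece of one ray. The resulting functions serve only as test functions, so an $L^2$ error bound is enough. For the converse we show that, when the speeds are constant, the functions $z\mapsto e^{-iA(z,\xi)}$ span a finite-dimensional space. The classical device of freezing coefficients then turns \eqref{sys} into an integral equation with no loss of derivatives. For strictly hyperbolic systems in one dimension, such a reduction already follows from the characteristic method of Courant and Lax \cite{CL}.

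Nonuniform dependence has been established for many particular equations, going back to Kato's observation \cite{Kato} that the solution map of Burgers' equation is not H\"older continuous. We mention Said \cite{Said} for transport-dispersive equations and water waves, Pastrana \cite{Pas} and Li, Yu and Zhu \cite{LYZ} for incompressible flow in Besov spaces, and Jiu and Xie \cite{JX} for resistive magnetohydrodynamics. H\"older upper bounds in weaker norms, like the one in \eqref{modulus}, are familiar; see for instance \cite{Kar}. We know of no earlier necessary and sufficient condition for the class \eqref{sys}.

Section \ref{prelim} collects the standard facts we use. Theorem \ref{thm-gas} is proved in Section \ref{sec-gas}. Section \ref{sec-nec} contains the proofs of Theorem \ref{thm-fixed} and of the nonuniform half of Theorem \ref{thm-main}, and Section \ref{sec-suf} contains the smooth half.

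\section{Preliminary Results and Notation}\label{prelim}

We write $B_R$ for the ball $\{|x|<R\}$ in $\rr^d$. The pairing $\langle f,g\rangle=\int f\cdot g\,dx$ is bilinear, and $|\langle f,g\rangle|\le\|f\|_\s\|g\|_{-\s}$. Constants never depend on the large integer $n$. A \emph{smooth solution} is one that is an $H^k$ solution for all large $k$. We set
\[
L_U=\p_t+\sum_jA_j(U)\p_j .
\]
For $k>d/2$ we use the embedding $H^k\subset L^\infty$, the product estimate $\|fg\|_\s\le C\|f\|_k\|g\|_\s$ for $0\le\s\le k$, and the fact that composition with a smooth function vanishing at $0$ is a $C^\infty$ map on $H^k$ and on $C([0,T];H^k)$, wherever it is defined.

The next theorem summarizes the classical theory. See \cite{Kato}, \cite[Chapter 2]{Majda} and \cite[Chapters 2 and 10]{BS}; for continuous dependence see also \cite{BK,IT}.

\begin{theorem}[Classical theory]\label{classical}
Let $s>d/2+1$ and let $U$ be an $H^s$ solution of \eqref{sys}.
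\begin{enumerate}
\item[(a)] Let $\bar t\in[0,T]$. Every element of $H^s$ close enough to $U(\bar t)$ is the value at time $\bar t$ of a unique $H^s$ solution on $[0,T]$, which depends continuously on it in $C([0,T];H^s)$. If $U(\bar t)\in H^k$ with $k>s$, then $U$ is an $H^k$ solution.
\item[(b)] If $0\le\s\le s-1$ and $W,L_UW\in C([0,T];H^\s)$, then for $t,t'\in[0,T]$
\[
\|W(t)\|_\s\le C\|W(t')\|_\s+C\Big|\int_{t'}^t\|L_UW\|_\s\,d\tau\Big| .
\]
The constant depends on $U$ only through a bound for $\sup_t\|U\|_s$ and a compact subset of $G$ containing $K(U)$.
\item[(c)] Let $K\subset G$ be compact, and let $\kappa$ be the largest spectral radius of $A(z,\xi)$ for $z\in K$, $|\xi|=1$. If two $C^1$ solutions with values in $K$ agree for $|x-x_0|<R$ at time $0$, they agree for $|x-x_0|<R-\kappa t$ at time $t$.
\end{enumerate}
\end{theorem}

In particular, $\cD^\infty$ is dense in $\cD^s$, and data in $\cD^\infty$ give smooth, compactly supported solutions. If $U$ and $V$ are $H^s$ solutions, then
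\[
L_U(V-U)=F(V)-F(U)-\sum_j\big(A_j(V)-A_j(U)\big)\p_jV .
\]
Part (b), the product estimate and Gr\"onwall's inequality therefore give
\begin{equation}\label{weaklip}
\|V(t)-U(t)\|_\s\le C\|V(t')-U(t')\|_\s,\qquad 0\le\s\le s-1,
\end{equation}
uniformly for solutions that are bounded in $H^s$ and take values in a fixed compact subset of $G$.

\begin{lemma}\label{lem-mod}
Let $s>d/2+1$ and $U_0\in\cD^s$. Suppose that for every small $r>0$ and all large $n$ there are solutions $U_n$, $V_n$ with data in $\cB_s(U_0,r)$ such that
\[
\|V_n(0)-U_n(0)\|_s\le C/n,\qquad \|V_n(T)-U_n(T)\|_\s\ge c\,n^{\s-s}\quad(s-1\le\s\le s),
\]
where $c,C>0$ may depend on $r$ and $\s$. Then $\Phi_T$ loses exactly one derivative at $U_0$. The same holds for $\Phi$ if the lower bound is assumed for $\sup_t\|V_n(t)-U_n(t)\|_\s$.
\end{lemma}

\begin{proof}
For the lower bound in \eqref{modulus}, take $n=\lceil C/\delta\rceil$. For small $r$, \eqref{weaklip} holds uniformly for data in $\cB_s(U_0,r)$. By interpolation, the difference $W$ of two such solutions satisfies
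\[
\|W(t)\|_\s\le\|W(t)\|_{s-1}^{s-\s}\|W(t)\|_s^{1-s+\s}\le C\|W(0)\|_{\s}^{s-\s}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-osc}
Let $a\in C_c^\infty(\rr^d)$, and let $\varphi$ be smooth and real, with $\nabla\varphi\ne0$, near the support of $a$. Then $\|ae^{in\varphi}\|_\s\le C_\s n^\s$ for every real $\s$.
\end{lemma}

\begin{proof}
For integers $\s\ge0$, differentiate. With $b=-ia\nabla\varphi/|\nabla\varphi|^2$ we have
\[
ae^{in\varphi}=n^{-1}\big(\dv(be^{in\varphi})-(\dv b)e^{in\varphi}\big),
\]
and the negative integers follow by induction. Interpolation gives the remaining cases.
\end{proof}

Fix a closed ball $K_0\subset G$ centered at $0$, and let $\kappa_0$ be the corresponding speed in Theorem \ref{classical}(c).

\begin{lemma}[Solutions with a plateau]\label{lem-plateau}
Let $F=0$ and $R>0$. There are $\chi\in C_c^\infty(\rr^d)$, $R'\ge R+\kappa_0T$ and $\eta>0$ with the following property. For $z\in\rr^N$ with $|z|<\eta$, the datum $z\chi$ lies in $\cD^\infty$, and its solution $Y^z$ equals $z$ on $[0,T]\times B_R$ and is supported in $[0,T]\times B_{R'}$.
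\end{lemma}

\begin{proof}
Take $\chi=1$ on $B_{R+\kappa_0T}$. By Theorem \ref{classical}(a), applied to the zero solution, $Y^z$ exists and takes values in $K_0$ when $z$ is small. Now use Theorem \ref{classical}(c) to compare $Y^z$ with the constant solutions $z$ and $0$.
\end{proof}

Finally, we note that the sum of two solutions with disjoint supports is a solution.

\section{Proof of Nonuniform Dependence for Gas Dynamics}\label{sec-gas}

\subsection{Exact solutions}

For $b\in C_c^\infty(B_1)$ with $|b|\le1/2$, define the state
\[
\cE(b)=(\rho,u,h)=\Big(\rho_0b,\ 0,\ -\frac{h_0b}{1+b}\Big).
\]
Its pressure is the constant $p_0=\rho_0h_0$. Let $e_1$ be the first coordinate vector of $\rr^d$ and put $\mathbf e=(0,e_1,0)$. The last two terms in the second equation of \eqref{gas} add up to $\nabla p/(\rho_0+\rho)$. Hence
\begin{equation}\label{wave}
\ee\mathbf e+\cE(b)(x-\ee te_1)
\end{equation}
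solves \eqref{gas} for every constant $\ee$.

Apply Lemma \ref{lem-plateau} with $R=3$, and let $|\ee|<\min\{\eta,1/T\}$. The function $Y^{\ee\mathbf e}+\cE(b)(x-\ee te_1)$ coincides with \eqref{wave} for $|x|<3$ and with $Y^{\ee\mathbf e}$ for $|x|>2$, so it is a smooth solution.

Now let $\bar U$ be any solution with $\bar U(0)\in\cD^\infty$. After moving the origin of $\rr^d$, we may assume that $\bar U$ vanishes on $[0,T]\times B_{R'}$. Then $\bar U(0)+\ee\chi\mathbf e+\cE(b)\in\cD^\infty$, and
\begin{equation}\label{exact}
\Phi_T\big(\bar U(0)+\ee\chi\mathbf e+\cE(b)\big)=\bar U(T)+Y^{\ee\mathbf e}(T)+\cE(b)(\cdot-\ee Te_1).
\end{equation}
For the rest of this section we fix a nonzero $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$.

\subsection{Boundedness and convergence of the initial data}

Let $s\ge0$ and $0<r\le1$, and let $U_0$ be as in part (a) or part (b) of Theorem \ref{thm-gas}. Choose $\bar U(0)\in\cD^\infty$ with $\|\bar U(0)-U_0\|_s<r/3$. For $0<a\le1/2$ put
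\[
b_n=a\,n^{-s}\psi(x)\sin nx_1,\qquad \ee_n=\frac{\pi}{nT},
\]
and let $U_n$, $V_n$ be the solutions with data
\[
U_n(0)=\bar U(0)+\cE(b_n),\qquad V_n(0)=U_n(0)+\ee_n\chi\mathbf e .
\]
Since $\cE(0)=0$ and $an^{-s}\le1/2$, the chain rule gives $\|\cE(b_n)\|_k\le C_k\,a\,n^{k-s}$ for integers $k\ge0$. By interpolation, $\|\cE(b_n)\|_s\le Ca$ with $C$ independent of $a$ and $n$. We take $a=c_1r$, where $c_1\le 1/2$ is independent of $r$ and so small that $\|\cE(b_n)\|_s\le r/3$. For large $n$ both data then lie in $\cD^\infty\cap\cB_s(U_0,r)$, and
\begin{equation}\label{close}
\|V_n(0)-U_n(0)\|_s\le C/n .
\end{equation}

\subsection{Separation of the solutions}

By \eqref{exact}, the density component of $V_n(T)-U_n(T)$ on $B_1$ is
\[
\rho_0\big(b_n(x-\pi e_1/n)-b_n(x)\big)=-\rho_0a\,n^{-s}\big(\psi(x-\pi e_1/n)+\psi(x)\big)\sin nx_1 .
\]
Its integral against $\psi\sin nx_1$ has absolute value at least
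\[
\rho_0a\,n^{-s}\int\psi^2\sin^2nx_1\,dx\ge\tfrac14\rho_0a\,n^{-s}\|\psi\|_0^2
\]
for large $n$. Lemma \ref{lem-osc} gives $\|\psi\sin nx_1\|_{-\s}\le Cn^{-\s}$. Hence, for every $\s$,
\begin{equation}\label{apart}
\|V_n(T)-U_n(T)\|_\s\ge c\,r\,n^{\s-s},
\end{equation}
with $c>0$ independent of $r$ and $n$.

With $\s=s$, \eqref{close} and \eqref{apart} prove Theorem \ref{thm-gas}(a) for $s\ge0$. For $s>d/2+1$, Lemma \ref{lem-mod} shows that $\Phi_T$ loses exactly one derivative at $U_0$. If $\Phi_T$ were Fr\'echet differentiable at $U_0$, we would have
\[
\|\Phi_T(V)-\Phi_T(V')\|_s\le C\|V-V'\|_s+o(r)\quad\text{as }r\to0,
\]
uniformly for $V,V'\in\cB_s(U_0,r)$. Inserting $V_n(0)$ and $U_n(0)$ and letting $n\to\infty$ would give $cr\le o(r)$, which is false. This proves part (b).

\subsection{Negative indices}

Let $s<0$ and $\bar U(0)=U_0\in\cD^\infty$. This time take $b_n=a\psi\sin nx_1$, with $a>0$ small. The mean of $(1+\beta\sin\theta)^{-1}$ over a period is $(1-\beta^2)^{-1/2}$. Therefore $\cE(b_n)$ converges weakly in $L^2$ to
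\[
\cE_*=\Big(0,\ 0,\ h_0\big((1-a^2\psi^2)^{-1/2}-1\big)\Big).
\]
All supports lie in $B_1$, so the convergence is strong in $H^s$. Moreover $\|\cE_*\|_k\le C_ka^2$ for every $k$. Thus, for small $a$, the solution $Y=(\rho,u,h)$ with datum $\cE_*$ exists on $[0,T]$ and is supported in $[0,T]\times B_{R'}$. By \eqref{weaklip}, it satisfies $\|Y(t)\|_1\le Ca^2$.

We claim that $Y(T)\ne\cE_*$. Let $q=p-p_0$. From $p_t+u\cdot\nabla p+\gamma p\dv u=0$ we get
\[
\frac{d}{dt}\int q\,dx=(1-\gamma)\int q\dv u\,dx=O(a^4),
\]
while $\int q\,dx\ge\frac12p_0a^2\|\psi\|_0^2$ at $t=0$. So $\int q\,dx>0$ on $[0,T]$ if $a$ is small. The momentum equation then gives
\[
\frac{d}{dt}\int(\rho_0+\rho)\,u\cdot x\,dx=\int(\rho_0+\rho)|u|^2\,dx+d\int q\,dx>0 .
\]
Since $u(0)=0$, we have $u(T)\ne0$, and the claim follows.

Fix $a$ so small that also $\|\cE_*\|_s<r$. The data $U_0+\cE(b_n)$ converge in $H^s$ to $U_0+\cE_*\in\cD^\infty\cap\cB_s(U_0,r)$. However, by \eqref{exact} with $\ee=0$,
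\[
\Phi_T\big(U_0+\cE(b_n)\big)\longrightarrow\bar U(T)+\cE_*\ne\bar U(T)+Y(T)=\Phi_T(U_0+\cE_*).
\]
This completes the proof of Theorem \ref{thm-gas}. \qed

\section{Proof of Nonuniform Dependence for General Systems}\label{sec-nec}

From now on we consider \eqref{sys}, with $s>d/2+1$.

\subsection{Characteristic modes}

The matrix $A(z,\xi)$ is self-adjoint for the inner product defined by $S(z)$. It is therefore diagonalizable with real eigenvalues, and its spectral projections are orthogonal for that inner product. A \emph{mode} is a pair of smooth functions $\lambda(z,\xi)$, $\Pi(z,\xi)$ on an open subset of $G\times(\rr^d\setminus\{0\})$ such that $\lambda$ is an eigenvalue of $A$ and $\Pi$ is the associated spectral projection. Differentiating $(A-\lambda)\Pi=0$ and multiplying on the left by $\Pi$ gives the standard identities
\begin{equation}\label{proj}
\Pi A_j\Pi=(\p_{\xi_j}\lambda)\Pi,\qquad \Pi\,(d_zA\,\zeta)\,\Pi=(d_z\lambda\,\zeta)\Pi\quad(\zeta\in\rr^N).
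\end{equation}
The first of these shows that $|\nabla_\xi\lambda|\le\kappa_0$ when $z\in K_0$.

\begin{lemma}\label{lem-mode}
If the speeds are not constant on an open ball $O\subset G$, then there is a mode, defined near a point $(z_*,\xi_*)$ with $z_*\in O$, such that $d_z\lambda(z_*,\xi_*)\ne0$.
\end{lemma}

\begin{proof}
The number of distinct eigenvalues of $A(z,\xi)$ is bounded and lower semicontinuous. It is thus locally constant on a dense open subset $\Omega$ of $O\times(\rr^d\setminus\{0\})$. Near a point of $\Omega$ the multiplicities are constant. The spectral projections are smooth there, being contour integrals of the resolvent, and so are the eigenvalues $\lambda=\operatorname{tr}(A\Pi)/\operatorname{tr}\Pi$. If $d_z\lambda=0$ on $\Omega$ for every eigenvalue, then $d_zP_z(\tau,\xi)=0$ for all $\tau$ and all $(z,\xi)\in\Omega$. By density, $P_z$ would be constant on $O$.
\end{proof}

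\subsection{The linearized system}

Let $U$ be a smooth solution. The linearization of \eqref{sys} at $U$ is
\[
\cL_UW=L_UW+\sum_j\big(dA_j(U)W\big)\p_jU-dF(U)W .
\]
If $V$ is another solution and $W=V-U$, then
\begin{equation}\label{quad}
\begin{split}
\cL_UW={}&-\sum_j\big(A_j(V)-A_j(U)\big)\p_jW+\big(F(V)-F(U)-dF(U)W\big)\\
&-\sum_j\big(A_j(V)-A_j(U)-dA_j(U)W\big)\p_jU .
\end{split}
\end{equation}
Let $M_U$ be the negative of the formal transpose of $\cL_U$. It has the form
\[
M_U\Psi=\Psi_t+\sum_jA_j(U)^{\mathsf T}\p_j\Psi+C(U,\nabla U)\Psi
\]
with a smooth matrix function $C$. For smooth $\Psi$ with compact support in $x$,
\begin{equation}\label{dual}
\frac{d}{dt}\langle W,\Psi\rangle=\langle\cL_UW,\Psi\rangle+\langle W,M_U\Psi\rangle .
\end{equation}

Let $Z\in\bigcap_kC([0,T];H^k)$ solve $\cL_UZ=0$. By the linear theory, such a $Z$ exists with any prescribed value in $C_c^\infty$ at any one time. For large $n$, let $\wt U_n$ be the smooth solution of \eqref{sys} with datum $U(0)+Z(0)/n$. By Theorem \ref{classical}(a) and \eqref{weaklip}, $\wt U_n-U=O(n^{-1})$ in $C([0,T];H^k)$ for every $k$. By \eqref{quad}, $\cL_U(\wt U_n-U-Z/n)=O(n^{-2})$ in the same spaces. The energy estimate then gives
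\begin{equation}\label{expand}
\wt U_n=U+n^{-1}Z+O(n^{-2})\quad\text{in }C([0,T];H^k),\text{ for every }k .
\end{equation}

The main result of this section is the following.

\begin{proposition}\label{prop-key}
Let $U$ and $Z$ be as above, let $(\lambda,\Pi)$ be a mode, and let $0\le t_0<t_1\le T$. Let $\Gamma=\{(t,x(t)):t_0\le t\le t_1\}$ be a curve, and let $\varphi$ be a smooth real function on a neighborhood of $\Gamma$ in $[t_0,t_1]\times\rr^d$, with $(U,\nabla\varphi)$ in the domain of the mode. Assume that
\begin{equation}\label{eikonal}
\varphi_t+\lambda(U,\nabla\varphi)=0,
\end{equation}
that $\Gamma$ is an integral curve of $X=\p_t+\nabla_\xi\lambda(U,\nabla\varphi)\cdot\nabla$, and that
\begin{equation}\label{shift}
\int_\Gamma\mu\,dt=\pi,\qquad\text{where }\mu=d_z\lambda(U,\nabla\varphi)\,Z .
\end{equation}
Then, for every neighborhood $\cU$ of $U(0)$ in $\cD^s$ and all large $n$, there are solutions $U_n$, $V_n$ with data in $\cU$ such that $V_n(0)-U_n(0)=Z(0)/n$ and
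\begin{equation}\label{keybound}
\max_{i=0,1}\|V_n(t_i)-U_n(t_i)\|_\s\ge c_\s\,n^{\s-s}\qquad\text{for every }\s\le s,
\end{equation}
with $c_\s>0$. If $t_0=0$, this bound holds for $i=1$.
\end{proposition}

The integral \eqref{shift} is the phase shift that the perturbation $Z/n$ produces in a wave of frequency $n$ traveling along $\Gamma$. The proof occupies the next two subsections.

\subsection{Approximate solutions of the adjoint system}

\begin{lemma}\label{lem-wkb}
Under the hypotheses of Proposition \ref{prop-key} there are functions
\[
\Psi_n=e^{in\varphi}(a+n^{-1}a_1),\qquad \wt\Psi_n=e^{in\varphi}(\wt a+n^{-1}\wt a_1)
\]
on $[t_0,t_1]\times\rr^d$, whose amplitudes are smooth, independent of $n$ and compactly supported in the domain of $\varphi$, such that
\begin{equation}\label{residual}
\|M_U\Psi_n\|_0+\|M_{\wt U_n}\wt\Psi_n\|_0\le C/n\quad\text{on }[t_0,t_1].
\end{equation}
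Moreover $\wt a(t_1)=a(t_1)$, while $\beta=\wt a(t_0)-a(t_0)$ is not identically zero.
\end{lemma}

\begin{proof}
The integral curves of $X$ that start at time $t_0$ in a small ball about $x(t_0)$ stay in the domain of $\varphi$ until time $t_1$. We work in the tube that they fill. Put
\[
Q=\Pi(U,\nabla\varphi)^{\mathsf T},\qquad \cA=A(U,\nabla\varphi)^{\mathsf T}-\lambda(U,\nabla\varphi)I,\qquad \cA'=\big(d_zA(U,\nabla\varphi)Z\big)^{\mathsf T}.
\]
Then $Q\cA=\cA Q=0$, the matrix $\cA+Q$ is invertible, and $\cA(\cA+Q)^{-1}f=f$ whenever $Qf=0$. By \eqref{eikonal} and \eqref{expand},
\begin{align*}
e^{-in\varphi}M_U\Psi_n&=in\cA a+\big(M_Ua+i\cA a_1\big)+O(n^{-1}),\\
e^{-in\varphi}M_{\wt U_n}\wt\Psi_n&=in\cA\wt a+\big(M_U\wt a+i\cA'\wt a+i\cA\wt a_1\big)+O(n^{-1}),
\end{align*}
uniformly on the supports of the amplitudes. It is enough to arrange that
\begin{equation}\label{transport}
Qa=a,\quad QM_Ua=0,\qquad Q\wt a=\wt a,\quad Q(M_U\wt a+i\cA'\wt a)=0,
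\end{equation}
for then \eqref{residual} holds with
\[
a_1=i(\cA+Q)^{-1}M_Ua,\qquad \wt a_1=i(\cA+Q)^{-1}(M_U\wt a+i\cA'\wt a).
\]

If $a=Qa$, the first identity in \eqref{proj} gives
\[
QM_Ua=QXa+QC'a,\qquad C'=C(U,\nabla U)+\sum_jA_j(U)^{\mathsf T}\p_jQ .
\]
Choose $a(t_0)$ smooth and compactly supported in the base of the tube, with $Qa=a$ at time $t_0$ and $a(t_0,x(t_0))\ne0$. Solve the linear ordinary differential equation
\[
Xa=(XQ)a-QC'a
\]
along the integral curves of $X$. Differentiating $Q^2=Q$ gives $Q(XQ)=(XQ)(I-Q)$. Hence
\[
X\big((I-Q)a\big)=-Q(XQ)a=-(XQ)(I-Q)a ,
\]
so $(I-Q)a=0$ throughout the tube. It follows that $Q(XQ)a=0$ and $QXa=-QC'a$. This proves the first two equations in \eqref{transport}.

Next let $\theta$ solve $X\theta=\mu$ with $\theta=0$ at time $t_1$, and put $\wt a=e^{-i\theta}a$. Then $Q\wt a=\wt a$, and the two identities in \eqref{proj} give
\[
Q(M_U\wt a+i\cA'\wt a)=e^{-i\theta}QM_Ua-i(X\theta)\wt a+i\mu\wt a=0 .
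\]
Finally $\theta(t_0,x(t_0))=-\pi$ by \eqref{shift}, so $\beta(x(t_0))=-2a(t_0,x(t_0))\ne0$.
\end{proof}

\subsection{Separation of the solutions}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Shrink $\cU$ so that the solutions with data in $\cU$ are bounded in $H^s$ and take values in one compact subset of $G$. Define the real function
\[
f_n=n^{-s}\big(\bar\beta e^{-in\varphi(t_0)}+\beta e^{in\varphi(t_0)}\big).
\]
By Lemma \ref{lem-osc}, $\|f_n\|_s\le C$ and $\|f_n\|_0\le Cn^{-s}$. Let $U_n$ be the solution with
\[
U_n(t_0)=U(t_0)+\ee f_n .
\]
By Theorem \ref{classical}(a) we can fix $\ee>0$, independent of $n$, so that $U_n$ exists on $[0,T]$ and $U_n(0)$ lies in a ball about $U(0)$ whose double is contained in $\cU$. Then $V_n(0)=U_n(0)+Z(0)/n$ lies in $\cU$ for large $n$, and this defines $V_n$.

Put $W_n=U_n-U$ and $\wt W_n=V_n-\wt U_n$. We have $W_n(t_0)=\ee f_n$ and $\wt W_n(0)=W_n(0)$. Two applications of \eqref{weaklip} give
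\begin{equation}\label{Wsmall}
\|W_n(t)\|_0+\|\wt W_n(t)\|_0\le Cn^{-s},\qquad 0\le t\le T .
\end{equation}
Both functions are bounded in $H^s$. Since $s>d/2+1$, interpolation and Sobolev embedding show that they tend to zero in $W^{1,\infty}$, uniformly in $t$. By \eqref{quad},
\[
\|\cL_UW_n\|_0\le C\|W_n\|_0\|W_n\|_{W^{1,\infty}}=o(n^{-s}),
\]
and likewise $\|\cL_{\wt U_n}\wt W_n\|_0=o(n^{-s})$. Write $[g]=g(t_1)-g(t_0)$. Integrating \eqref{dual} and using \eqref{residual} and \eqref{Wsmall}, we find
\begin{equation}\label{conserved}
\big[\langle W_n,\Psi_n\rangle\big]=o(n^{-s}),\qquad \big[\langle\wt W_n,\wt\Psi_n\rangle\big]=o(n^{-s}).
\end{equation}

Now $V_n-U_n=\wt W_n-W_n+(\wt U_n-U)$. The last term is negligible when paired with $\wt\Psi_n$, since at times $t_0$ and $t_1$ Lemma \ref{lem-osc} gives
\begin{equation}\label{negl}
|\langle\wt U_n-U,\wt\Psi_n\rangle|\le\|\wt U_n-U\|_s\|\wt\Psi_n\|_{-s}\le Cn^{-1-s}.
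\end{equation}
Together with \eqref{conserved}, this yields
\[
\big[\langle V_n-U_n,\wt\Psi_n\rangle\big]=-\big[\langle W_n,\wt\Psi_n-\Psi_n\rangle\big]+o(n^{-s}).
\]
In $L^2$, the difference $\wt\Psi_n-\Psi_n$ is $O(n^{-1})$ at time $t_1$ and is $\beta e^{in\varphi(t_0)}+O(n^{-1})$ at time $t_0$. Therefore
\begin{equation}\label{jump}
\big[\langle V_n-U_n,\wt\Psi_n\rangle\big]=\ee\langle f_n,\beta e^{in\varphi(t_0)}\rangle+o(n^{-s})=n^{-s}\big(\ee\|\beta\|_0^2+o(1)\big).
\end{equation}
In the last step we used that $\int\beta\cdot\beta\,e^{2in\varphi(t_0)}dx\to0$, because $\nabla\varphi\ne0$. Since $\|\wt\Psi_n(t_i)\|_{-\s}\le Cn^{-\s}$, \eqref{jump} implies \eqref{keybound}.

If $t_0=0$, then $V_n-U_n=\wt U_n-U$ at time $t_0$. By \eqref{negl} this time contributes only $O(n^{-1-s})$ to \eqref{jump}, and the lower bound holds at time $t_1$.
\end{proof}

\subsection{Choice of the ray}

\begin{proposition}\label{prop-nec}
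If condition \emph{(iii)} of Theorem \ref{thm-main} fails, then $\Phi$ loses exactly one derivative at $U_0$.
\end{proposition}

\begin{proof}
There is a point $z_0\in K(U)$ such that the speeds are constant on no ball about $z_0$. Otherwise $P_z$ would be locally constant on a union of balls centered at the points of $K(U)$, and this union is a connected neighborhood of $K(U)$. Choose $\bar t\in[0,T]$ so that $z_0$ is in the closure of $U(\bar t,\rr^d)$.

Let $\cU=\cB_s(U_0,r)\subset\cD^s$, and fix $\chi_0\in C_c^\infty$ with $\chi_0(0)=1$. Choose $g\in C_c^\infty$ close to $U(\bar t)$ in $H^s$, and then $x_0$ with $g(x_0)$ close to $z_0$. By Lemma \ref{lem-mode}, choose a mode with $d_z\lambda(z_*,\xi_*)\ne0$, where $z_*$ is close to $z_0$. In this way
\[
g+\big(z_*-g(x_0)\big)\chi_0(\cdot-x_0)
\]
can be made as close to $U(\bar t)$ in $H^s$ as we wish. By Theorem \ref{classical}(a), it is then the value at time $\bar t$ of a smooth solution $U^*$ with $U^*(0)\in\cU$. By construction $U^*(\bar t,x_0)=z_*$.

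By the method of characteristics, the equation $\varphi_t+\lambda(U^*,\nabla\varphi)=0$ with $\varphi(\bar t,x)=\xi_*\cdot x$ has a smooth solution near $(\bar t,x_0)$ in $[0,T]\times\rr^d$. Choose $\zeta$ with $d_z\lambda(z_*,\xi_*)\zeta=1$, and let $Z$ solve $\cL_{U^*}Z=0$ with $Z(\bar t)=\zeta\chi_0(\cdot-x_0)$. Then $\mu>0$ on a short piece $\Gamma$ of the integral curve of $X$ through $(\bar t,x_0)$. After multiplying $Z$ by a constant we have \eqref{shift}. Proposition \ref{prop-key}, applied to $U^*$ and $\cU$, now provides the sequences required in Lemma \ref{lem-mod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
Let $\cU=\cB_s(U_0,r)\subset\cD^s$, and choose a solution $\bar U$ with $\bar U(0)\in\cD^\infty\cap\cU$. Apply Lemma \ref{lem-plateau} with $R=\kappa_0T+1$, and move the origin so that $\bar U$ vanishes on $[0,T]\times B_{R'}$. By Lemma \ref{lem-mode} there is a mode with $d_z\lambda(z_*,\xi_*)\ne0$, where $z_*\in K_0$ is so small that $|z_*|<\eta$ and $\bar U(0)+z_*\chi\in\cU$. The smooth solution $U^*=\bar U+Y^{z_*}$ equals $z_*$ on the cylinder $[0,T]\times B_R$.

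Choose $\zeta$ with $d_z\lambda(z_*,\xi_*)\zeta=\pi/T$, and let $Z$ solve $\cL_{U^*}Z=0$ with $Z(0)=\zeta\chi$. The solution of \eqref{sys} with datum $U^*(0)+Z(0)/n$ is $\bar U+Y^{z_*+\zeta/n}$, so \eqref{expand} shows that $Z=\zeta$ on the cylinder. Take
\[
\varphi=\xi_*\cdot x-\lambda(z_*,\xi_*)t,\qquad x(t)=t\,\nabla_\xi\lambda(z_*,\xi_*),\qquad 0\le t\le T .
\]
This curve stays in the cylinder because $|\nabla_\xi\lambda|\le\kappa_0$, and $\mu=\pi/T$ along it. Proposition \ref{prop-key} applies with $t_0=0$ and $t_1=T$, and Lemma \ref{lem-mod} finishes the proof.
\end{proof}

\begin{remark}\label{rem}
With a source term, the phase shifts can cancel at special times. The following is a one-dimensional version of the rotating model of Liu and Tadmor \cite{LT}. For $w$ with values in $\mathbb C=\rr^2$, consider
\[
w_t+(\operatorname{Re}w)\,w_x=iw .
\]
If $w_0\in H^s$ and $\|w_0'\|_{L^\infty}<1/2$, the solution is given for all $t$ by
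\[
w\Big(t,\ y+\operatorname{Im}\big((e^{it}-1)w_0(y)\big)\Big)=e^{it}w_0(y).
\]
Its $C^1$ norm stays bounded, so it remains in $H^s$. Thus $\Phi_{2\pi}$ is the identity near $0$, although the speed $\operatorname{Re}w$ is constant on no open set.
\end{remark}

\section{Proof of Smooth Dependence}\label{sec-suf}

Assume condition (iii) of Theorem \ref{thm-main}. Fix an open set $O\supset K(U)$, with compact closure in $G$, on which the speeds are constant.

\subsection{Separation of variables in the propagator}

The eigenvalues of $A(z,\xi)$ may cross as $\xi$ varies, and the spectral projections need not be continuous. The next lemma takes the place of a smooth diagonalization.

\begin{lemma}\label{lem-sep}
There are smooth real matrix functions $E_1,\dots,E_\nu$ on $G$ and smooth scalar functions $m_1,\dots,m_\nu$ on $\rr^d$ such that
\begin{equation}\label{sep}
e^{-itA(z,\xi)}=\sum_{\alpha=1}^\nu m_\alpha(t\xi)E_\alpha(z),\qquad z\in O,\ \xi\in\rr^d,\ t\in\rr .
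\end{equation}
They satisfy $|m_\alpha(\xi)|\le C$, $|\p_t(m_\alpha(t\xi))|\le C|\xi|$ and $m_\alpha(-\xi)=\overline{m_\alpha(\xi)}$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the complex vector space of matrix functions on $O$ spanned by the products $A_{j_1}(z)\cdots A_{j_k}(z)$ with $0\le k<N$. It is finite dimensional, and we choose a basis $E_1,\dots,E_\nu$ from among these products.

Fix $\xi$. The coefficients of $P_z(\cdot,\xi)$ do not depend on $z\in O$. By the Cayley--Hamilton theorem, every power of $A(z,\xi)$ is therefore a linear combination of $I,A(z,\xi),\dots,A(z,\xi)^{N-1}$ with coefficients independent of $z$. So every power of $A(\cdot,\xi)$ belongs to $\mathcal V$, and hence so does $e^{-iA(\cdot,\xi)}$. Let $m_\alpha(\xi)$ be its coordinates. Since $tA(z,\xi)=A(z,t\xi)$, we have \eqref{sep}.

Point evaluations of matrix entries span the dual of $\mathcal V$, so the $m_\alpha$ are smooth. The $E_\alpha$ are real, so conjugating \eqref{sep} gives $m_\alpha(-\xi)=\overline{m_\alpha(\xi)}$. Finally, $e^{-itA(z,\xi)}$ is unitary for the inner product defined by $S(z)$, and $S$ and $S^{-1}$ are bounded on $O$. Thus
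\[
\sup_{z\in O}|e^{-itA(z,\xi)}|\le C,\qquad \sup_{z\in O}|\p_te^{-itA(z,\xi)}|\le C|\xi| .
\]
All norms on $\mathcal V$ are equivalent, so the coordinates obey the same bounds.
\end{proof}

Consequently the Fourier multipliers $m_\alpha(tD)$ preserve real functions, and on every $H^\s$ they are uniformly bounded and strongly continuous in $t$. As maps from $H^\s$ to $H^{\s-1}$ they are strongly $C^1$ in $t$.

\subsection{An integral equation}

We introduce new unknowns $y=(y_{l\alpha})$, where $y_{l\alpha}\in\rr^N$ for $1\le l\le d$ and $1\le\alpha\le\nu$. Define the following functions of $z\in G$ and $y$:
\begin{align*}
v_l&=\sum_\alpha E_\alpha(z)y_{l\alpha},\qquad\qquad v_0=F(z)-\sum_jA_j(z)v_j,\\
R_\alpha&=dE_\alpha(z)v_0+\sum_jA_j(z)\big(dE_\alpha(z)v_j\big),\\
w_l&=dF(z)v_l-\sum_j\big(dA_j(z)v_l\big)v_j-\sum_\alpha R_\alpha y_{l\alpha}.
\end{align*}
They are smooth and vanish at $(z,y)=(0,0)$. Consider the system
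\begin{equation}\label{volterra}
\begin{split}
V(t)&=V_0+\int_0^tv_0(V,y)(\tau)\,d\tau,\\
y_{l\alpha}(t)&=m_\alpha(tD)\p_lV_0+\int_0^tm_\alpha\big((t-\tau)D\big)\,w_l(V,y)(\tau)\,d\tau
\end{split}
\end{equation}
in the space $\mathcal X=C([0,T];H^{s-1})$. No derivative of the unknowns appears on the right, and $H^{s-1}$ is an algebra.

\begin{lemma}\label{lem-rep}
Let $V$ be an $H^s$ solution of \eqref{sys} with values in $O$, and let $V_0=V(0)$. Then there is $y\in\mathcal X$ such that $(V,y)$ solves \eqref{volterra} and $\p_lV=v_l(V,y)$ for $1\le l\le d$.
\end{lemma}

\begin{proof}
Differentiating \eqref{sys} gives $L_V\p_lV=g_l$, where
\[
g_l=dF(V)\p_lV-\sum_j\big(dA_j(V)\p_lV\big)\p_jV\in\mathcal X .
\]
Also $R_\alpha^V=L_V\big(E_\alpha(V)\big)$ belongs to $\mathcal X$. Let $y\in\mathcal X$ be the solution, obtained by Picard iteration, of the linear Volterra system
\[
y_{l\alpha}(t)=m_\alpha(tD)\p_lV_0+\int_0^tm_\alpha\big((t-\tau)D\big)w_l^V(\tau)\,d\tau,
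\qquad w_l^V=g_l-\sum_{\alpha}R_\alpha^Vy_{l\alpha}.
\]
By Lemma \ref{lem-sep}, $y\in C^1([0,T];H^{-1})$.

Fix $z\in O$. By \eqref{sep} and Duhamel's formula, $\sum_\alpha E_\alpha(z)y_{l\alpha}$ solves the system with coefficients frozen at $z$, with source $w_l^V$ and datum $\p_lV_0$. That is,
\begin{equation}\label{frozen}
\sum_\alpha E_\alpha(z)\p_ty_{l\alpha}+\sum_{j,\alpha}A_j(z)E_\alpha(z)\p_jy_{l\alpha}=w_l^V,
\qquad \sum_\alpha E_\alpha(z)y_{l\alpha}(0)=\p_lV_0 .
\end{equation}
We may substitute $z=V(t,x)$ in \eqref{frozen}. Indeed, after mollification in $x$ these identities hold at every point and for every $z\in O$, so the substitution is legitimate. The mollification can then be removed in $H^{-1}$, because $A_j(V)$ and $E_\alpha(V)$ are bounded together with their first derivatives.

The product rule now shows that $v_l(V,y)=\sum_\alpha E_\alpha(V)y_{l\alpha}$ satisfies
\[
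L_V\,v_l(V,y)=w_l^V+\sum_\alpha R_\alpha^Vy_{l\alpha}=g_l,\qquad v_l(V,y)|_{t=0}=\p_lV_0 .
\]
Theorem \ref{classical}(b) with $\s=0$ gives $v_l(V,y)=\p_lV$. It follows in turn that $v_0(V,y)=V_t$, $R_\alpha(V,y)=R_\alpha^V$ and $w_l(V,y)=w_l^V$. Hence \eqref{volterra} holds.
\end{proof}

\subsection{Smoothness of the data-to-solution map}

\begin{proof}[Proof of Theorem \ref{thm-main}]
A $C^1$ map is locally Lipschitz, so (ii) implies (i). Proposition \ref{prop-nec} shows that (i) implies (iii), and it also gives the last assertion of the theorem. It remains to deduce (ii) from (iii).

With $\mathbf y=(V,y)$, write \eqref{volterra} as
\[
\mathbf y-\mathcal K\mathcal N(\mathbf y)=\mathcal JV_0 .
\]
Here $\mathcal J:H^s\to\mathcal X$ is linear and bounded. The map $\mathcal N$ is composition with $(v_0,w_1,\dots,w_d)$; since $s-1>d/2$, it is $C^\infty$ on the open subset of $\mathcal X$ where $V$ takes values in $G$. The linear operator $\mathcal K$ satisfies
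\[
\|\mathcal Kf(t)\|_{s-1}\le C\int_0^t\|f(\tau)\|_{s-1}\,d\tau .
\]
By Gr\"onwall's inequality, the equation has at most one solution in that open set for each $V_0$. For the same reason the $k$th power of $\mathcal K\,d\mathcal N(\mathbf y)$ has norm at most $(CT)^k/k!$, with $C$ depending on $\mathbf y$. So $I-\mathcal K\,d\mathcal N(\mathbf y)$ is invertible on $\mathcal X$.

Lemma \ref{lem-rep} provides a solution for $V_0=U_0$. By the inverse function theorem, there is a solution $(V,y)\in\mathcal X$ for every $V_0$ near $U_0$ in $H^s$, and it is a $C^\infty$ function of $V_0$. For $V_0$ near $U_0$, the solution $\Phi(V_0)$ takes values in $O$, by continuity of $\Phi$. Lemma \ref{lem-rep} and uniqueness then show that $V=\Phi(V_0)$ and $\p_lV=v_l(V,y)$. Thus both $\Phi(V_0)$ and $\nabla\Phi(V_0)$ are $C^\infty$ functions of $V_0$ with values in $C([0,T];H^{s-1})$. This means that $\Phi$ is $C^\infty$ near $U_0$ with values in $C([0,T];H^s)$.
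\end{proof}

\end{document}
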